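\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The least singular value of a random matrix with an arbitrary deformation and non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be any real ($\beta=1$) or complex ($\beta=2$) square matrix. Let $X$ have independent centered entries of unit variance in the same field, with bounded and rapidly decaying densities. Define $t>0$ by $\Tr(A^*A+t)^{-1}+t^{-1}=1$. We prove that the least singular value satisfies $\p(\sigma_1(A+X)\le\varepsilon t^{-1/2})\le C\varepsilon^\beta$ for all $\varepsilon>0$, with $C$ independent of $A$ and of the dimension. The scale $t^{-1/2}$ is optimal in the bulk and at the edge of the spectrum, and for Gaussian noise the inequality can be reversed there for all $\varepsilon\le1$. This removes the logarithm, the assumptions on the deformation, and the restriction to complex Gaussian noise from the edge estimate of M.~Shcherbina and T.~Shcherbina \cite{SS}.
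\end{abstract}

\section{Introduction}\label{s:1}
This paper deals with $n\times n$ random matrices of the form
\begin{equation}\label{H}
H=A_0+H_0,\qquad H_0=n^{-1/2}X,
\end{equation}
in which the deformation $A_0$ is arbitrary and the noise $X$ has centered entries of unit variance. All entries belong to $\F=\mathbb R$ (then $\beta=1$) or to $\F=\mathbb C$ (then $\beta=2$). For $z\in\F$ put
\[
Y(z)=(H-z)(H-z)^*,\qquad Y_0(z)=(A_0-z)(A_0-z)^*.
\]
Our object is the smallest eigenvalue $\lambda_1(Y(z))$, the square of the least singular value $\sigma_1(H-z)$. Its lower tail controls the conditioning of noisy linear systems, and it is a standard input in the study of the eigenvalues of $H$.

For Gaussian noise one has, whatever the deformation,
\begin{equation}\label{SST}
\p\big(\lambda_1(Y(z))\le x/n^2\big)\le Cx^{\beta/2},\qquad x>0.
\end{equation}
This is due to Sankar, Spielman and Teng \cite{SST}; see \cite{BKMS} for the complex case. It is sharp for $A_0-z=0$ by \cite{Ed}. Tikhomirov \cite{Ti} extended the real case to matrices with independent rows whose three-dimensional marginals have bounded, polynomially decaying densities. Erd\H{o}s and Ji \cite{EJ} proved the complex case, up to a logarithmic factor, for independent entries with bounded densities.

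At the edge of the spectrum $n^{-2}$ is no longer the right scale. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} showed that for the Ginibre ensemble with $A_0=0$ and $|z|=1$ it is $n^{-3/2}$. M.~Shcherbina and T.~Shcherbina \cite{SS} treated complex Ginibre noise and deformations subject to several convergence and regularity assumptions. Writing $D$ for the limiting spectrum of $H$, they proved
\begin{equation}\label{SS}
\p\Big(\lambda_1(Y(z))\le x\min\Big\{\frac1{n^{3/2}},\frac1{n^2\,\dist(z,\partial D)}\Big\}\Big)\le C(1+|\log x|)\,x
\end{equation}
for bounded $x$ and for $z\in D$ with $\dist(z,\partial D)\ge Cn^{-1/2}$. Later Campbell, Cipolloni, Erd\H{o}s and Ji \cite{CCEJ} transferred the Ginibre estimate to sharp edge points of bounded real or complex deformations. They use Green function comparison, a method which leaves an additive error.

The closest recent work is that of Hu, Song and Wu \cite{HSW}. For real Gaussian $X$ and any $A$ they found $\E\,\sigma_1(A+X)$ up to absolute constants. Their answer involves the unique positive solution $t=t(A)$ of
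\begin{equation}\label{t}
\Tr(A^*A+t)^{-1}+\frac1t=1,
\end{equation}
and their negative moment estimate implies $\p(\sigma_1(A+X)\le\varepsilon t^{-1/2})\le8\varepsilon^{1/2}$. Note that $1\le t\le n+1$. For (\ref{H}) one takes $A=\sqrt n(A_0-z)$, and then $t\asymp n$ in the bulk and $t\asymp\sqrt n$ at a regular edge.

Our aim is the tail bound on this scale with the optimal exponent, with no logarithm and no additive error, for every $A$ and for non-Gaussian noise. The supersymmetric formulas of \cite{CES,SS} and the eigenvalue diffusion of \cite{HSW} are specific to the Gaussian case, so we argue differently.

First we reveal the columns one at a time, project each of them out, and construct a supermartingale from (\ref{t}). This settles the case of matrices with a large but fixed number of extra rows. The reduction by projections was used by Tao and Vu \cite{TV}, and the supermartingale is in the spirit of the barrier method \cite{BSS,SV}. A comparison with a rectangular matrix also occurs in \cite{HSW}.

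Then we remove the extra rows one by one. A single column reduces the small ball problem to the scale on which this column moves the least singular value; related one-row arguments appear in \cite{Ti,SSS}. Above that scale we show that the density changes little when the scale is doubled. For this we freeze all but a small part of the noise, an idea of Fournier and Printems \cite{FP}, and linearize by means of a bordered matrix (a Grushin problem, see \cite{SZ}).

We turn to the statements. For vectors $|\cdot|$ is the Euclidean norm, for matrices it is the Hilbert--Schmidt norm, and $\|\cdot\|_q$ is the norm in $L^q(\p)$. A random vector $x$ in a finite-dimensional Euclidean space over $\F$ is called \emph{regular}, with constants $K_1,K_2,\dots$, if it has the following properties.

\medskip
\textit{Assumptions (B1)--(B3)}:
\begin{enumerate}
\item[(B1)] $\E x=0$ and $\E xx^*=I$.
\item[(B2)] $\|x^*Lx-\Tr L\|_k\le K_k|L|$ for all Hermitian $L$ and all $k\ge1$.
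\item[(B3)] For every $k\ge1$, the orthogonal projection of $x$ onto any nonzero subspace of dimension at most $k$ has a density bounded by $K_k(1+|y|)^{-k}$.
\end{enumerate}
The main examples are these (see Lemma \ref{l:reg}):
\begin{enumerate}
\item[(1)] standard real or complex Gaussian vectors;
\item[(2)] vectors with independent centered coordinates of unit variance whose densities on $\F$ are bounded by $K_k'(1+|y|)^{-k}$ for each $k$, for instance coordinates uniform on an interval or a disc;
\item[(3)] arbitrary rotations and orthogonal projections of such vectors.
\end{enumerate}
No smoothness of the densities is required.

In what follows $X$ has independent regular columns with common constants $K_k$, the matrix $A$ is deterministic, $M=A+X$, and $t=t(A)$. Constants may depend on the $K_k$, but never on $n$ or $A$. The first theorem is the main result.

\begin{theorem}\label{t:1}
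For every integer $\nu\ge0$ there is $C$ such that for all $n\ge1$, all $(n+\nu)\times n$ matrices $A$ and all $\varepsilon>0$
\begin{equation}\label{t1}
\p\big(\Tr(M^*M)^{-1}\ge t/\varepsilon^2\big)\le C\varepsilon^{\beta(\nu+1)}.
\end{equation}
In particular, for square matrices $\p\big(\sigma_1(M)\le\varepsilon t^{-1/2}\big)\le C\varepsilon^\beta$.
\end{theorem}

The second theorem shows that the scale cannot be improved, for any regular noise.

\begin{theorem}\label{t:2}
Let $A$ be square and $p\ge1$. Then for all $\Lambda\ge1$
\begin{equation}\label{t2a}
\p\big(1+\Tr(M^*M)^{-1}\le t/\Lambda\big)\le C_p\Lambda^{-p}.
\end{equation}
If in addition
\begin{equation}\label{in}
t^2\,\Tr(A^*A+t)^{-2}\ge c_0>0,
\end{equation}
then
\begin{equation}\label{t2b}
\p\big(\sigma_1(M)^2\ge\Lambda/t\big)\le C_{p,c_0}\Lambda^{-p}.
\end{equation}
Condition (\ref{in}) holds with $c_0=1/4$ if $A$ is singular or $\Tr(A^*A)^{-1}\ge1$.
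\end{theorem}

For (\ref{H}) the last inequality reads $n^{-1}\Tr Y_0(z)^{-1}\ge1$. This is the finite-$n$ form of the condition $z\in D$, and it includes the edge. In this whole region the tail is determined up to constants as soon as the noise has a Gaussian component.

\begin{theorem}\label{t:3}
Let $A$ be square and satisfy (\ref{in}). Let $X=\sqrt{1-c_1}\,X'+\sqrt{c_1}\,X_G$ with $0<c_1\le1$, where $X'$ has independent regular columns and $X_G$ is an independent standard Gaussian matrix. Then
\[
c\,\varepsilon^\beta\le\p\big(\sigma_1(M)\le\varepsilon t^{-1/2}\big)\le C\varepsilon^\beta,\qquad 0<\varepsilon\le1,
\]
where $c>0$ depends also on $c_0$ and $c_1$.
\end{theorem}

An elementary bound on $t$ turns Theorem \ref{t:1} into the following strengthening of (\ref{SS}).

\begin{theorem}\label{t:4}
Let $A_0$ in (\ref{H}) be deterministic, or random and independent of $X$. Let $z\in\F$ and $0\le\delta\le1$. If $\delta<1$, assume that $n^{-1}\Tr Y_0(z)^{-1}\le(1-\delta)^{-1}$ with probability at least $1-n^{-1/2}$. Then
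\[
\p\Big(\lambda_1(Y(z))\le x\min\Big\{\frac1{n^{3/2}},\frac1{n^2\delta}\Big\}\Big)\le Cx^{\beta/2},\qquad x>0.
\]
\end{theorem}

In the setting of \cite{SS}, outside an event of probability $O(n^{-1})$, the function $n^{-1}\Tr Y_0(z)^{-1}$ differs near $\partial D$ by $O(n^{-1/2})$ from a smooth function equal to $1$ on $\partial D$. So one can take $\delta=\min\{1,C(\dist(z,\partial D)+n^{-1/2})\}$, and (\ref{SS}) follows without the logarithm.

Some limits of these results should be mentioned. Theorem \ref{t:1} needs a continuity assumption, since a sign matrix is singular with positive probability. The lower bound of Theorem \ref{t:3} fails for general regular noise, already for $n=1$. When (\ref{in}) fails, $t$ is still the right scale for $1+\Tr(M^*M)^{-1}$, but we do not determine the tail of $\sigma_1(M)$. Real noise with a complex deformation is not considered.

Section \ref{s:2} contains the supermartingale argument and its consequences. Theorem \ref{t:1} is proved in Section \ref{s:3}, Theorem \ref{t:2} in Section \ref{s:4}, and Theorems \ref{t:3} and \ref{t:4} in Section \ref{s:5}. Two auxiliary lemmas are placed in the Appendix.

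\section{Distance to the span of the columns}\label{s:2}
We call $M=A+X$ a \emph{model matrix of excess $\nu$ with mean $A$} if it has $n\ge0$ columns $y_j=a_j+x_j$ in a space of dimension $n+\nu$, and the $x_j$ are independent and regular. Such a matrix is almost surely injective. We write $T(M)=\Tr(M^*M)^{-1}$.

Orthogonal projections preserve regularity, with the same constants. Appending independent standard Gaussian coordinates also preserves it, with constants independent of their number (Lemma \ref{l:reg}). By (B2), for every matrix $L$,
\begin{equation}\label{Lx}
\big\||Lx|\big\|_q\le C_q|L|.
\end{equation}

Put $f_A(s)=\Tr(A^*A+s)^{-1}$. For $\kappa\ge1$ let $t_\kappa=t_\kappa(A)$ solve $f_A(t_\kappa)+\kappa/t_\kappa=1$, so that $t_1=t(A)$. Then $t_\kappa$ increases in $\kappa$, while $t_\kappa/\kappa=(1-f_A(t_\kappa))^{-1}$ does not increase. Consequently
\begin{gather}
\max\{\kappa,t(A)\}\le t_\kappa\le\kappa\,t(A),\label{tk}\\
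1-\frac3s\le f_A(s)\le1-\frac1{2s}\quad\Longrightarrow\quad\frac s3\le t(A)\le2s.\label{adm}
\end{gather}

\begin{proposition}\label{p:dist}
For every $p\ge1$ there is $\nu_0$ with the following property. Let $M$ be a model matrix of excess $\nu\ge\nu_0$ with mean $A$, let $\Pi$ be the orthogonal projection onto $(\Ran M)^\perp$, and let $z\ne0$ be a deterministic vector. Then the ratio
\[
\frac{|\Pi z|^2}{\nu\,z^*(AA^*+t_\nu(A))^{-1}z}
\]
and its reciprocal both have $L^p$ norm at most $4$.
\end{proposition}

\begin{proof}
Fix $\gamma\in\{p,-p\}$ and set $Z=-\mathrm{sgn}(\gamma)\nu^{5/8}$ and $\kappa=\nu-Z$. We take $\nu$ large, so that $\nu/2\le\kappa\le2\nu$. In this proof only, $t$ stands for $t_\kappa(A)$; thus $t\ge\nu/2$. Define
\[
Q=(AA^*+t)^{-1},\qquad h(t)=2-t^{-1/8},\qquad \Psi(A,z)=h(t)\,(z^*Qz)^\gamma .
\]
Given $j$, let $B$ be $A$ with its $j$th column deleted. Let $A'$ and $z'$ be the projections of $B$ and $z$ onto $y_j^\perp$. We shall show that for $n\ge1$ and a suitable $j$
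\begin{equation}\label{step}
\E\,\Psi(A',z')\le\Psi(A,z).
\end{equation}
Conditionally on $x_j$, the projections of the other columns form a model matrix in $y_j^\perp$ with mean $A'$. It has the same excess, the same regularity constants and the same vector $\Pi z$. For $n=0$ we have $t=\kappa$ and $Q=\kappa^{-1}I$. Hence (\ref{step}) and induction on $n$ give $\E(|\Pi z|^2/\kappa)^\gamma\le2(z^*Qz)^\gamma$. This proves the proposition, because by the monotonicity of $t_\kappa$ and $t_\kappa/\kappa$ the matrices $\kappa Q$ and $\nu(AA^*+t_\nu)^{-1}$ agree within a factor $2$.

\smallskip
\emph{Step 1. Choice of the column.} Normalize $z^*Qz=1$. Let $G=(A^*A+t)^{-1}$ and $F=\Tr G^2+\kappa/t^2$. Then
\begin{equation}\label{F}
\Tr Q=1+\frac Zt,\qquad \Tr Q^2=F+\frac Z{t^2}\le2F,\qquad \frac\kappa{t^2}\le F\le\frac1t,\qquad\frac{|Z|}t\le2t^{-3/8}.
\end{equation}
Put $\mu_j=tG_{jj}=1-a_j^*Qa_j\in(0,1]$ and $\theta_j=|z^*Qa_j|^2$. We have $\sum_j\mu_j=t-\kappa$ and $\sum_j\theta_j\le1$. If $t\ge2\kappa$, summation over $j$ shows that some $j$ satisfies $\theta_j+(G^2)_{jj}/F\le4\mu_j/t$, and we choose it. If $t<2\kappa$, we choose any $j$ and note that $(G^2)_{jj}\le\mu_j/t^2\le2\mu_jF/t$. Dropping the index $j$, in both cases we have
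\begin{equation}\label{choice}
(G^2)_{jj}\le4\mu F/t,\qquad\text{and either}\quad\theta\le4\mu/t\quad\text{or}\quad t\le4\nu .
\end{equation}
The vector $b=Qa=AGe_j$ and the vector $Qz$ satisfy
\begin{equation}\label{b}
|b|^2=\frac\mu t-t(G^2)_{jj}\le\frac\mu t,\qquad|Qb|^2\le\frac{(G^2)_{jj}}t\le4\mu F^2,\qquad|Qz|^2\le\frac1t.
\end{equation}

In the rest of this proof $W=O(s)$ means that for every fixed $q$ and all sufficiently large $\nu$ one has $\||W|\|_q\le Cs$, with $C$ independent of $\nu$. Such bounds can be multiplied by H\"older's inequality, and only finitely many $q$ will be used. Errors will be measured by
\[
\mathcal E=\theta t^{-1/2}+\mu t^{-5/4}\ \ge\ \sqrt{\theta\mu}\;t^{-7/8}.
\]

\emph{Step 2. The update formula.} Let $Q_B(s)=(BB^*+s)^{-1}$. Let $Q'(s)$ be $(A'A'^*+s)^{-1}$ on $y^\perp$, extended by zero. By the Schur complement formula,
\[
Q'(s)=Q_B(s)-\frac{Q_B(s)yy^*Q_B(s)}{y^*Q_B(s)y}.
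\]
Write $Q_1=Q'(t)$ and $Q_B=Q_B(t)$. The Sherman--Morrison formula gives $\mu^{-1}=1+a^*Q_Ba$, $Q_Ba=b/\mu$ and $Q_B=Q+bb^*/\mu$. With $\xi=b^*x$ and $\chi=x^*Qx-1$ we obtain
\begin{gather}
\Delta:=\mu\,y^*Q_By=|1+\xi|^2+\mu\chi,\notag\\
\Delta\,(Q_1-Q)=\chi\,bb^*-(1+\xi)\,bx^*Q-(1+\bar\xi)\,Qxb^*-\mu\,Qxx^*Q.\label{upd}
\end{gather}
By (B2), (\ref{Lx}), (\ref{F}) and (\ref{b}),
\begin{equation}\label{small}
\xi=O(\sqrt{\mu/t}),\qquad\chi=Z/t+O(\sqrt F)=O(t^{-3/8}),\qquad\Delta-1=O(\sqrt\mu\,t^{-3/8}).
\end{equation}
Set $U=z^*Q_1z-1$. We claim that
\begin{equation}\label{neg}
\Delta^{-1}=O(1),\qquad(1+U)^{-1}=O(1).
\end{equation}
Let $0\le L\le1/t$ and $1/2\le\Tr L\le2$. For an integer $k$ with $2q<k\le t/2$, the matrix $kL/\Tr L$ has trace $k$ and spectrum in $[0,1]$. It is therefore a convex combination of projections of rank $k$, and Jensen's inequality with (B3) yields $(y^*Ly)^{-1}=O(1)$. As $a^*La\le2y^*Ly+2x^*Lx$, it follows that $(1+a^*La)/y^*Ly=O(1)$. The choice $L=Q_B$ gives the first claim. The choice $L=Q_B-Q_Bzz^*Q_B/z^*Q_Bz$ gives the second, since for this $L$
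\[
1+U=z^*Q_Bz\,\frac{y^*Ly}{y^*Q_By},\qquad 1=z^*Q_Bz\,\frac{1+a^*La}{1+a^*Q_Ba},\qquad\text{so}\quad\frac1{1+U}=\Delta\,\frac{1+a^*La}{y^*Ly}.
\]

\emph{Step 3. Expansions at fixed $t$.} We insert (\ref{b}), (\ref{small}) and (\ref{neg}) into (\ref{upd}), together with $x^*Qz=O(t^{-1/2})$ and $Qx=O(\sqrt F)$. This gives
\begin{equation}\label{U}
U=O\big(\theta t^{-3/8}+\sqrt{\theta/t}+\mu/t\big),\qquad(Q_1-Q)z=O\big(t^{-1/2}(\sqrt\theta+\sqrt{\mu/t})\big).
\end{equation}
Hence $U^2$, $(\Delta-1)U$ and $\xi\,(z^*b)(x^*Qz)$ are all $O(\mathcal E)$. By (B1),
\begin{equation}\label{EU}
\E U=\theta Z/t-\mu|Qz|^2+O(\mathcal E).
\end{equation}
Next let $V=\Tr(Q_1-Q)$. Since $\sqrt F/t\le F$ and $|Z|/t^2\le F$, we have $\chi|b|^2=O(\mu F)$. Therefore
\begin{equation}\label{V}
V=O(\sqrt\mu F),\qquad\Tr Q(Q_1-Q)=O(\sqrt\mu F/t),\qquad|Q_1-Q|^2=O(\mu F/t).
\end{equation}
Both $(\Delta-1)V$ and $\xi\,x^*Qb$ are $O(\mu Ft^{-3/8})$. Moreover $Z|b|^2/t-\mu\Tr Q^2=-\mu F-Z(G^2)_{jj}$ by (\ref{F}) and (\ref{b}). In view of (\ref{choice}),
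\begin{equation}\label{EV}
\E V=-\mu F+O(\mu Ft^{-3/8}).
\end{equation}

\emph{Step 4. The new value of $t$.} The number $t'=t_\kappa(A')$ solves $\Phi(t')=1$, where
\[
\Phi(s)=f_{A'}(s)+\kappa/s=\Tr Q'(s)-Z/s .
\]
Here $\Phi(t)=1+V$, and by (\ref{V})
\[
F_1:=-\Phi'(t)=\Tr Q_1^2-Z/t^2=F\big(1+O(\sqrt\mu/t)\big).
\]
The nonnegative matrices $(AA^*+s)^{-1}$ and $Q'(s)$ both arise from $Q_B(s)$ by subtracting a nonnegative matrix of rank at most one. By interlacing, their traces differ by at most $1/s$, and the traces of their squares by at most $1/s^2$. So $t_{\kappa-1}(A)\le t'\le t_{\kappa+1}(A)$, and deterministically $t/2\le t'\le2t$ and $F_1\ge F/2$. On $[t/2,2t]$ we have $-\Phi'\ge F_1/4$ and $0\le\Phi''\le16F_1/t$. Taylor's formula, (\ref{V}) and (\ref{EV}) now give
\begin{equation}\label{dt}
t'-t=O(\sqrt\mu),\qquad t'-t=V/F+O(\mu/t),\qquad\E(t'-t)=-\mu+O(\mu t^{-3/8}).
\end{equation}

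\emph{Step 5. Conclusion.} The second derivatives of $\log z^*Q'(s)z$ and $\log h(s)$ are bounded by $C/s^2$. By (\ref{neg}) and (\ref{U}), $|Q_1z|^2/(1+U)=|Qz|^2+O(t^{-1}(\sqrt\theta+\sqrt{\mu/t}))$. Hence
\[
\log z^*Q'(t')z=\log(1+U)-(t'-t)\frac{|Q_1z|^2}{1+U}+O(\mu/t^2)=U-(t'-t)|Qz|^2+O(\mathcal E).
\]
Thus $\mathcal L=\log\big(\Psi(A',z')/\Psi(A,z)\big)$ satisfies
\[
\mathcal L=\gamma\big(U-(t'-t)|Qz|^2\big)+(t'-t)\frac{h'(t)}{h(t)}+O(\mathcal E),\qquad\mathcal L^2=O(\mathcal E),\qquad e^{\mathcal L}=O(1).
\]
In $\E\mathcal L$ the terms $\mu|Qz|^2$ from (\ref{EU}) and (\ref{dt}) cancel. Since $e^{\mathcal L}\le1+\mathcal L+\mathcal L^2(1+e^{\mathcal L})$, we get
\[
\E e^{\mathcal L}\le1-p\,\theta\,\frac{\nu^{5/8}}t-\frac{\mu}{16}\,t^{-9/8}+C\big(\theta t^{-1/2}+\mu t^{-5/4}\big).
\]
If $\theta\le4\mu/t$, the last bracket is at most $5\mu t^{-5/4}$. Otherwise $t\le4\nu$, and so $\nu^{5/8}/t\ge t^{-3/8}/4$. In both cases the right-hand side is at most $1$ for large $\nu$, because $t\ge\nu/2$. This proves (\ref{step}).
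\end{proof}

From now on constants may depend on the excess. By appending Gaussian rows we get a statement which holds for every excess.

\begin{lemma}\label{l:D}
Let $M$ be a model matrix of excess $\nu$ with mean $A$, and let $t>0$ satisfy $t/3\le t(A)\le2t$. Put
\[
Q=(AA^*+t)^{-1},\qquad D_M(y)=\min_v\big(|v|^2+t|y-Mv|^2\big).
\]
Let $z$ be deterministic, and let $x$ be regular and independent of $M$. Then for $q\ge1$, $W>0$ and $0<u\le\infty$
\begin{align}
\p\big(D_M(z)\le W\big)&\le C_q\Big(\frac W{t\,z^*Qz}\Big)^q,\label{Da}\\
\p\big(D_M(z+x)\le W,\ \dist(z+x,\Ran M)\le u\big)&\le C_q\min\{1,u\}^{\beta\nu}\Big(\frac W{t(1+z^*Qz)}\Big)^q.\label{Db}
\end{align}
\end{lemma}

\begin{proof}
Append to $M$ an independent standard Gaussian $k\times n$ matrix $\Gamma$, where $k\ge2q$ is so large that Proposition \ref{p:dist} applies with $p=2q$. Let $\Pi$ be the corresponding projection and $e_1',\dots,e_k'$ the new coordinate vectors. We identify $y$ with $(y,0)$. Put $\Theta=1+2kt\sum_i|\Pi e_i'|^2$. By the proposition and (\ref{tk}),
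\begin{equation}\label{Th}
\|\Theta\|_{2q}\le C,\qquad\big\||\Pi z|^{-2}\big\|_{2q}\le C/z^*Qz .
\end{equation}
Let $y$ be $z$ or $z+x$, and let $v$ be the minimizer in $D_M(y)$. Then $\Pi y=\Pi(y-Mv,-\Gamma v)$. Given $M$ and $y$, the inequality $|\Gamma v|^2\le2k|v|^2$ has probability at least $1/2$, and by Cauchy--Schwarz it implies $t|\Pi y|^2\le\Theta D_M(y)$. At the cost of a factor $2$ we may therefore replace the condition $D_M(y)\le W$ by $|\Pi y|\le R:=(\Theta W/t)^{1/2}$. Now (\ref{Da}) follows from (\ref{Th}) and Markov's inequality.

The range of $\Pi$ has dimension $\nu+k$ and contains the $\nu$-dimensional space $(\Ran M)^\perp$. By (B3), given $M$ and $\Gamma$, the modified event in (\ref{Db}) has probability at most
\[
C\min\{1,u\}^{\beta\nu}\Big(\frac{\min\{1,R\}}{1+(|\Pi z|-R)_+}\Big)^{\beta k}\le C\min\{1,u\}^{\beta\nu}\Big(\frac{2R}{1+|\Pi z|}\Big)^{2q}.
\]
It remains to take the expectation and use (\ref{Th}).
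\end{proof}

Let again $t=t(A)$. For any matrix $B$ with $n$ columns define $p_j(B)$, and define the deterministic weights $\pi_j$, by
\[
p_j(B)=\big((1+tB^*B)^{-1}\big)_{jj},\qquad\pi_j=\big((A^*A+t)^{-1}\big)_{jj}.
\]
Note that $\sum_j\pi_j\le1$. Comparison of eigenvalues shows that for injective $B$
\begin{equation}\label{env}
\big((B^*B)^{-1}\big)_{jj}\le\big(t+T(B)\big)\,p_j(B).
\end{equation}
Let $M^{(j)}$ and $A^{(j)}$ be $M$ and $A$ with the $j$th column deleted. Put $d_j=\dist(y_j,\Ran M^{(j)})$ and $Q^{(j)}=(A^{(j)}A^{(j)*}+t)^{-1}$. The Schur complement formula gives
\begin{equation}\label{schur}
\big((M^*M)^{-1}\big)_{jj}=\frac1{d_j^2},\qquad\frac1{p_j(M)}=1+D_{M^{(j)}}(y_j),\qquad\frac1{\pi_j}=t\big(1+a_j^*Q^{(j)}a_j\big).
\end{equation}
By interlacing, $1-2/t\le f_{A^{(j)}}(t)\le1-1/t$. So $t/3\le t(A^{(j)})\le t$, and Lemma \ref{l:D} applies to $M^{(j)}$, which has excess $\nu+1$.

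\begin{lemma}\label{l:p}
For every $q\ge1$ we have $\|p_j(M)\|_q\le C\pi_j$. If the excess is large enough in terms of $q$ and the $K_k$, then $\|T(M)\|_q\le Ct$.
\end{lemma}

\begin{proof}
The first bound follows from (\ref{schur}) and from (\ref{Db}) with $u=\infty$ and exponent $q+1$. For the second, let $\Pi$ be the projection onto $(\Ran M^{(j)})^\perp$. If $\nu\ge2q$, then (B3) gives $\E(d_j^{-2q}\mid M^{(j)})\le C(1+|\Pi a_j|^2)^{-q}$. By Proposition \ref{p:dist} and (\ref{tk}),
\[
\|d_j^{-2}\|_q\le C\big(1+a_j^*Q^{(j)}a_j\big)^{-1}=Ct\pi_j .
\]
Now sum over $j$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:3}
Fix the constants $K_k$. In this section the noise columns are taken from the class of all orthogonal projections of vectors $(x,g)$, where $x$ is regular with constants $K_k$ and $g$ is an independent standard Gaussian vector of any dimension. By Lemma \ref{l:reg} this class has common regularity constants. It is closed under projecting and under appending Gaussian coordinates. Denote by $\mathcal H(\nu,\alpha)$ the statement that, for some $C$,
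\[
\p\big(T(M)\ge t(A)/\varepsilon^2\big)\le C\varepsilon^\alpha,\qquad\varepsilon>0,
\]
for all model matrices of excess $\nu$ with noise in this class.

\begin{proposition}\label{p:ind}
If $0<\alpha\le\beta(\nu+1)$ and $\alpha'>\alpha$, then $\mathcal H(\nu+1,\alpha')$ implies $\mathcal H(\nu,\alpha)$.
\end{proposition}

The theorem follows from this. Indeed, the numbers $\alpha_i=\beta(\nu+1)+1-2^{-i}$ are bounded, so by Lemma \ref{l:p} and Markov's inequality $\mathcal H(\nu+i,\alpha_i)$ holds for large $i$. They increase strictly and satisfy $\alpha_i\le\beta(\nu+i+1)$. Finitely many applications of the proposition give $\mathcal H(\nu,\alpha_0)$, which is (\ref{t1}).

The rest of the section proves the proposition. Assume $\mathcal H(\nu+1,\alpha')$ and set $m=\beta(\nu+1)$. Fix $\delta\in(0,1/8)$ and an integer $N$ with
\begin{equation}\label{par}
(1-\delta)(1-4\delta)\alpha'\ge\alpha+\delta,\qquad 2\delta(N-1)\ge m+2 .
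\end{equation}
For a model matrix $M$ of excess $\nu$ with $n\ge1$ put
\[
\eta=\Big(\frac t{T(M)}\Big)^{1/2},\qquad\omega_j=\frac1{d_j^2\,T(M)},\qquad s_j=(t\omega_j)^{1/2}.
\]
By (\ref{env}) and (\ref{schur}),
\begin{equation}\label{om}
\sum_j\omega_j=1,\qquad\eta=s_jd_j,\qquad\omega_j\le(1+\eta^2)\,p_j(M).
\end{equation}
We have to show that the function
\[
\mathcal Q(r)=1+\sup_{s\ge r}s^{-\alpha}\,\p(\eta\le s)
\]
is bounded. We use the radial test functions
\[
\phi_r(y)=r^{-m}\big(1+|y|^2/r^2\big)^{-N},\qquad\psi_r=\phi_r-\phi_{2r},
\]
both for $y\in\mathbb R^m$ and for $y\ge0$. The integral of $\psi_r$ over $\mathbb R^m$ vanishes. We also have
\begin{equation}\label{phi}
|\psi_r|+r|\nabla\psi_r|\le C\phi_r,\qquad\E\,\phi_r(\eta)\le Cr^{\alpha-m}\mathcal Q(r).
\end{equation}
Finally, let $g$ be equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and linear in between. The proposition rests on two lemmas.

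\begin{lemma}\label{l:one}
For $0<\varepsilon\le1$ and $r_j=\max\{\varepsilon,s_j\}$,
\[
\p(\eta\le\varepsilon)\le C\varepsilon^\alpha+C\varepsilon^m\,\E\sum_j\omega_j\,\phi_{r_j}(\eta).
\]
\end{lemma}

\begin{lemma}\label{l:two}
For $0<r\le1$ and $c_*=\delta/(10m)$,
\[
\Big|\E\sum_j\omega_j\,g(s_j/r)\,\psi_r(\eta)\Big|\le Cr^{\alpha-m+c_*}\mathcal Q(r).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:ind}]
Let $\varepsilon=2^{-k}$ with $k\ge1$, and let $r$ run over powers of $2$. Summation by parts gives
\[
\phi_1+\sum_{\varepsilon\le r\le1/2}g\Big(\frac sr\Big)\psi_r=g\Big(\frac s\varepsilon\Big)\phi_\varepsilon+\sum_{2\varepsilon\le r\le1/2}\Big(g\Big(\frac sr\Big)-g\Big(\frac{2s}r\Big)\Big)\phi_r+\big(1-g(2s)\big)\phi_1 .
\]
The right-hand side is a convex combination of the functions $\phi_r$. For $s\le1$ it involves only $r$ within a factor $2$ of $\max\{\varepsilon,s\}$. For $s>1$ we have $\phi_s\le1$. Hence in all cases
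\[
\phi_{r_j}\le1+C\Big(\phi_1+\sum_{\varepsilon\le r\le1/2}g(s_j/r)\,\psi_r\Big).
\]
We apply the two lemmas, using $\alpha\le m$ and $\mathcal Q(r)\le2^\alpha\mathcal Q(2r)$, and find
\[
\varepsilon^{-\alpha}\,\p(\eta\le\varepsilon)\le C+C\sum_{\varepsilon\le r\le1/2}r^{c_*}\mathcal Q(2r).
\]
The right-hand side increases with $k$. Therefore $\mathcal Q(2^{-k})\le C+C\sum_{0\le i<k}2^{-c_*i}\mathcal Q(2^{-i})$. Since $\mathcal Q(1)\le2$, the discrete Gronwall inequality shows that $\mathcal Q$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:one}]
Since $\sum_j\omega_j=1$ and $\sum_j\pi_j\le1$, it suffices to prove for each $j$ that
\begin{equation}\label{onej}
\E\,\omega_j\one(\eta\le\varepsilon)\le C\pi_j\varepsilon^\alpha+C\varepsilon^m\,\E\,\omega_j\phi_{r_j}(\eta).
\end{equation}
Let $B=M^{(j)}$ and $B^+=(B^*B)^{-1}B^*$. Let $P$ be the projection onto $(\Ran B)^\perp$, a space of real dimension $m$. Write $y=a+x$ for the $j$th column and $d=d_j=|Py|$, and put
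\[
S=T(B)=|B^+|^2,\qquad w=1+|B^+y|^2,\qquad w_0=1+|B^+a|^2.
\]
Block inversion and $\mathcal H(\nu+1,\alpha')$ give
\begin{equation}\label{S}
T(M)=S+\frac w{d^2},\qquad\omega_j=\frac1{w+Sd^2},\qquad\p(S\ge W)\le C\Big(\frac tW\Big)^{\alpha'/2}.
\end{equation}
We split the event $\{\eta\le\varepsilon\}$ into four parts.

(i) If $s_j\le\varepsilon$, then $r_j=\varepsilon$ and $\one(\eta\le\varepsilon)\le C\varepsilon^m\phi_{r_j}(\eta)$.

(ii) If $Sd^2\ge w$, then $S\ge T(M)/2\ge t/(2\varepsilon^2)$. Also $\omega_j\le2p_j(M)$ by (\ref{om}). By H\"older's inequality and Lemma \ref{l:p}, this part contributes at most $C\pi_j\,\p(S\ge t/(2\varepsilon^2))^{\alpha/\alpha'}\le C\pi_j\varepsilon^\alpha$.

On the rest of the event, (\ref{om}) and (\ref{S}) imply
\begin{equation}\label{rest}
\omega_j\le1/w,\qquad w\le t/\varepsilon^2,\qquad d\le\min\big\{1,\varepsilon\sqrt{2w/t}\big\}.
\end{equation}

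(iii) Suppose in addition that $S\le w_0/16$ and $|B^+x|^2\le w_0/4$. As $|\sqrt w-\sqrt{w_0}|\le|B^+x|$, we have $w_0/4\le w\le9w_0/4$. Put $s_0=\sqrt{t/w_0}$. Then (\ref{rest}) gives $\varepsilon\le2s_0$ and $d\le3\varepsilon/s_0$. Condition on a matrix $B$ with $S\le w_0/16$ and $\varepsilon\le2s_0$. By (B3), this part contributes at most
\[
Cw_0^{-1}(\varepsilon/s_0)^m(1+|Pa|)^{-2N-2}.
\]
On the other hand, with conditional probability at least $1/2$ we have $|B^+x|^2\le4S$ and $|Px|^2\le4(\nu+1)$. In that case $w_0/4\le\omega_j^{-1}\le Cw_0(1+|Pa|)^2$, hence $r_j\le2s_0$, and $\eta/r_j\le d\le C(1+|Pa|)$. Therefore
\[
\E\big(\omega_j\phi_{r_j}(\eta)\mid B\big)\ge c\,w_0^{-1}s_0^{-m}(1+|Pa|)^{-2N-2},
\]
and this part is bounded by the last term of (\ref{onej}).

(iv) In the remaining case $w\le34(S+|B^+x|^2)$. For $W=2,4,8,\dots$ let $P_W$ be the probability that this case occurs with $W/2\le w<W$. Then $d\le u:=\min\{1,\varepsilon\sqrt{2W/t}\}$. We bound $P_W$ in two ways.

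The quantity $|B^+x|^2$ is $S$ times an average of $|e^*x|^2$ over unit vectors $e\in\Ran B$. So Jensen's inequality and (B3) give
\[
\E\big((S+|B^+x|^2)^k\one(d\le u)\mid B\big)\le C_kS^ku^m,\qquad k=0,1,2,\dots
\]
With $k=0$ and with some $k>\alpha'/2$, this and (\ref{S}) yield
\[
P_W\le Cu^m\,\E\min\{1,S/W\}^k\le Cu^m\min\{1,t/W\}^{\alpha'/2}.
\]
Next, $D_B(y)\le|B^+y|^2+td^2\le3W$. By (\ref{Db}), (\ref{schur}) and the preceding bound,
\[
P_W\le C_qu^m\min\{1,W\pi_j\}^q\qquad\text{for every }q.
\]
Take the geometric mean of these estimates with weights $\alpha/\alpha'$ and $1-\alpha/\alpha'$, and choose $q$ large. Since $u^m\le u^\alpha\le\varepsilon^\alpha(2W/t)^{\alpha/2}$, we obtain $P_W\le C\varepsilon^\alpha\min\{1,W\pi_j\}^2$. This part therefore contributes at most $\sum_W2P_W/W\le C\pi_j\varepsilon^\alpha$.
\end{proof}

For Lemma \ref{l:two} we need to know that the noise can be removed from a light block of columns. Singular values are numbered in increasing order, and $P_J$ is the coordinate projection associated with $J\subset\{1,\dots,n\}$.

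\begin{lemma}\label{l:block}
Let $t\sum_{j\in J}\pi_j\le1/4$ and $B=M-XP_J$. Then $\|p_j(B)\|_q\le C_q\pi_j$ for $j\in J$ and $q\ge1$. Moreover, for $0<\rho\le1/2$,
\[
\p\Big(\sum_{j\in J}p_j(B)\le\frac12,\quad\sum_{k\ge2}\sigma_k(B)^{-2}>\frac t{\rho^2}\Big)\le C\rho^{\alpha'}.
\]
\end{lemma}

\begin{proof}
Let $G=(A^*A+t)^{-1}$. The assumption implies $tP_J\le G^{-1}/4$. So $G^J=(A^*A+tP_{J^c})^{-1}$ exists and $G\le G^J\le2G$. In particular the vectors $a_i$, $i\in J$, are linearly independent. Woodbury's formula gives $G^J\le G+2tGP_JG$, whence $\Tr G^J\le\Tr G+1/(2t)$.

Let $M''$ consist of the columns $y_i$, $i\notin J$, projected onto $\{a_i:i\in J\}^\perp$. It is a model matrix of excess $\nu$. For its mean $A''$, the matrix $(A''^*A''+t)^{-1}$ is the $J^c\times J^c$ block of $G^J$. Hence $1-2/t\le f_{A''}(t)\le1-1/(2t)$.

Fix $j\in J$. Define $M'$ and $A'$ in the same way, projecting onto $\{a_i:i\in J\setminus\{j\}\}^\perp$, and let $z$ be the projection of $a_j$ onto this space. The excess of $M'$ is $\nu+1$, and $A'^*A'$ is a nonnegative perturbation of $A''^*A''$ of rank at most one. By (\ref{adm}), both $t(A')$ and $t(A'')$ lie in $[t/3,2t]$. Furthermore
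\[
\frac1{p_j(B)}=\min_{v_j=1}\big(|v|^2+t|Bv|^2\big)\ge D_{M'}(z)
\]
and
\[
t\,z^*(A'A'^*+t)^{-1}z=\min_{v_j=1}\big(t|P_{J^c}v|^2+|Av|^2\big)=\frac1{G^J_{jj}}\ge\frac1{2\pi_j}.
\]
The first assertion now follows from (\ref{Da}).

Let $\tilde B$ be $B$ with one more row, which is zero in the columns $J$ and independent standard Gaussian elsewhere. It is almost surely injective, and $\sum_{k\ge2}\sigma_k(B)^{-2}\le T(\tilde B)$ by interlacing. The $J^c\times J^c$ block of $(\tilde B^*\tilde B)^{-1}$ has trace $T(\tilde M'')$, where $\tilde M''$ is $M''$ with the Gaussian row appended. If $\sum_{j\in J}p_j(B)\le1/2$, then the $J\times J$ block has trace at most $(t+T(\tilde B))/2$, by (\ref{env}) and $p_j(\tilde B)\le p_j(B)$. Thus $T(\tilde B)\le2T(\tilde M'')+t$, and we conclude by applying $\mathcal H(\nu+1,\alpha')$ to $\tilde M''$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:two}]
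We may assume that $r$ is small. Put
\[
\tau=r^{2-2\delta},\qquad\rho=r^{1-4\delta},\qquad\lambda=r^{-c_*},
\]
so that $r\ll\sqrt\tau\ll\rho\ll1$ and $\lambda^{10m}=r^{-\delta}$.

\smallskip
\emph{Step 1. Reduction to one block.} At most $t/\tau$ indices have $t\pi_j>\tau$. Each of them satisfies $\omega_jg(s_j/r)\le4r^2/t$. By (\ref{phi}) their total contribution is at most $Cr^{2\delta}r^{\alpha-m}\mathcal Q(r)$, which is acceptable.

Divide the other indices into at most $3t/\tau$ blocks $J$ with $t\sum_{j\in J}\pi_j\le\tau$. This is achieved by merging blocks as long as the constraint allows. Call a quantity \emph{negligible} if its absolute value is at most $C\tau\lambda^{-1}r^{\alpha-m}\mathcal Q(r)$. It is enough to prove for each block that
\[
\E\,\mu\,\psi_r(\eta)\quad\text{is negligible, where}\quad\mu=\sum_{j\in J}s_j^2\,g(s_j/r).
\]
By (\ref{om}),
\[
\mu|\psi_r(\eta)|\le Cr^{-m}(1+\eta^2/r^2)^{1-N}\;t\sum_{j\in J}p_j(M),
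\]
and by Lemma \ref{l:p} the factor $t\sum_{j\in J}p_j(M)$ has $L^q$ norm at most $C_q\tau$. By (\ref{par}) and H\"older's inequality, two kinds of events therefore make a negligible contribution: those contained in $\{\eta>\sqrt\tau\}$, and those of probability $O(\rho^{\alpha'})$.

Let $\hat M=\sqrt t\,M$ and $\hat B=\sqrt t\,B$ with $B=M-XP_J$. Then $\eta^{-1}=|\hat M^+|$ and $s_j=\sqrt t\,\eta\,|e_j^*\hat M^+|$. By Lemma \ref{l:block} we may restrict attention to the event
\[
\mathcal G=\Big\{t\sum_{j\in J}p_j(B)\le\lambda\tau,\quad\sum_{k\ge2}\sigma_k(\hat B)^{-2}\le\rho^{-2}\Big\}.
\]
It depends only on $B$, which is independent of the $x_j$, $j\in J$. We condition on a matrix $B$ in $\mathcal G$.

\smallskip
\emph{Step 2. Linearization.} We embed $\hat B$ in an invertible square matrix $\mathcal B$. If $\sigma_1(\hat B)>\rho$, take $\mathcal B=(\hat B,\ \rho U_0)$, where the columns of $U_0$ form an orthonormal basis of $(\Ran B)^\perp$.

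If $\sigma_1(\hat B)\le\rho$, let $v$ be a unit right singular vector for $\sigma_1(\hat B)$. Let the $\nu+1$ columns of $U$ form an orthonormal basis of the orthogonal complement of $B(v^\perp)$, and put $b=U^*\hat Bv$, so that $|b|=\sigma_1(\hat B)$. Take
\[
\mathcal B=\begin{pmatrix}\hat B&\rho U\\ \rho v^*&0\end{pmatrix},\qquad
\mathcal B^{-1}=\begin{pmatrix}E&v/\rho\\ U^*/\rho&-b/\rho^2\end{pmatrix},
\]
where $E$ is the pseudoinverse of $\hat B(1-vv^*)$.

Note that $\max\{s,\rho\}^{-2}\le2\rho^{-2}(1+s^2)^{-1}$ for $s\ge0$. In both cases the singular value decomposition of $\hat B$ and the definition of $\mathcal G$ thus give
\[
|\mathcal B^{-1}|\le C/\rho,\qquad t\,|P_J\mathcal B^{-1}|^2\le2\lambda\tau/\rho^2=2\lambda r^{6\delta}=:\kappa^2 .
\]
Let $\mathcal M$ be $\mathcal B$ with $\hat B$ replaced by $\hat M$. Then $\mathcal M=(1+\mathcal W)\mathcal B$, where $\mathcal W=\sqrt t\sum_{j\in J}x_je_j^*\mathcal B^{-1}$ and $x_j$ is padded with a zero if necessary. Apply Lemma \ref{l:pert} with $L=\mathcal B^{-1}$ and with $L=\sqrt tP_J\mathcal B^{-1}$. Outside an event of conditional probability $O(\rho^{\alpha'})$, which we discard, $\mathcal M$ is invertible and
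\begin{equation}\label{lin}
\begin{gathered}
|\mathcal M^{-1}-\mathcal B^{-1}|\le C\lambda^2\kappa/\rho,\qquad\sqrt t\,|P_J(\mathcal M^{-1}-\mathcal B^{-1})|\le\lambda^2\kappa^2,\\
|\mathcal M^{-1}-\mathcal B^{-1}+\mathcal B^{-1}\mathcal W|\le C\lambda^3\kappa^2/\rho .
\end{gathered}
\end{equation}

If $\sigma_1(\hat B)>\rho$, the first $n$ rows of $\mathcal M^{-1}$ form a left inverse of $\hat M$. Then $\eta\ge c\rho>\sqrt\tau$, so this case is negligible. From now on let $|b|\le\rho$. Write $\mathcal M^{-1}$ in the same block form as $\mathcal B^{-1}$, with $E',v',U',b'$ in place of $E,v,U,b$, and put
\[
\zeta=b+\sqrt t\sum_{j\in J}v_j\,U^*x_j\ \in\ \F^{\nu+1}=\mathbb R^m .
\]
Reading off the blocks in (\ref{lin}), we get
\begin{equation}\label{blocks}
\begin{gathered}
|E'|\le C/\rho,\qquad\sqrt t\,|P_JE'|\le2\kappa,\qquad|v'-v|+|U'-U|\le C\lambda^3r^{3\delta},\\
\sqrt t\,|P_J(v'-v)|+|b'-\zeta|\le C\lambda^4r^{1+2\delta}.
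\end{gathered}
\end{equation}

\emph{Step 3. Replacement of $\eta$ by $|\zeta|$.} The equations $\mathcal M^{-1}\mathcal M=\mathcal M\mathcal M^{-1}=1$ contain
\[
E'\hat M+v'v^*=1,\qquad U'^*\hat M=b'v^*,\qquad\hat Mv'=Ub',\qquad v^*v'=1 .
\]
The last two give $\eta\le\sigma_1(\hat M)\le|b'|$. The first gives
\begin{equation}\label{rk1}
\hat M^+=v'\ell+E'\hat M\hat M^+,\qquad\ell=v^*\hat M^+,
\end{equation}
where $\hat M\hat M^+$ is an orthogonal projection. Since $|\ell|=\sup_{y\ne0}|v^*y|/|\hat My|$, the last three identities show that $|\ell||b'|$ lies between $1$ and the operator norm of $U'$. Hence
\[
|\ell|=\frac{1+O(\lambda^3r^{3\delta})}{|b'|},\qquad\frac1\eta=\frac{1+O(\lambda^3r^{3\delta})}{|b'|}+O(1/\rho).
\]
Define the $B$-measurable quantities
\[
\bar s_j=\sqrt t\,|v_j|,\qquad\bar\mu=\sum_{j\in J}\bar s_j^2\,g(\bar s_j/r)\le\sum_{j\in J}\bar s_j^2\le2\lambda\tau .
\]
Suppose that $\min\{\eta,|\zeta|\}\le\sqrt\tau$. Then $|b'|\le2\sqrt\tau=2\rho r^{3\delta}$, so both $\eta/|b'|$ and $\eta|\ell|$ equal $1+O(\lambda^3r^{3\delta})$. From (\ref{blocks}) and (\ref{rk1}) we obtain
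\[
\big|\eta-|\zeta|\big|+\Big(\sum_{j\in J}(s_j-\bar s_j)^2\Big)^{1/2}\le C\lambda^4r^{1+2\delta}.
\]
The derivative of $s^2g(s/r)$ is at most $4s$ in absolute value, so $|\mu-\bar\mu|\le C\lambda^5r^{3\delta}\tau$. Together with (\ref{phi}) this gives
\begin{equation}\label{repl}
|\mu\,\psi_r(\eta)-\bar\mu\,\psi_r(\zeta)|\le C\tau\lambda^{-1}\phi_r(\eta),\qquad|\psi_r(\zeta)|\le C\phi_r(\eta).
\end{equation}
The expectation of $\tau\lambda^{-1}\phi_r(\eta)$ is negligible. Since $\bar\mu\le2\lambda\tau$, (\ref{par}) shows that the event $\{|\zeta|>\sqrt\tau\}$ and events of probability $O(\rho^{\alpha'})$ contribute negligibly to $\E\,\bar\mu|\psi_r(\zeta)|$. So we may replace $\mu\psi_r(\eta)$ by $\bar\mu\psi_r(\zeta)$, and it remains to bound
\[
\E\big(\one(\mathcal G,\ |b|\le\rho)\;\bar\mu\;\E(\psi_r(\zeta)\mid B)\big).
\]

\emph{Step 4. The main term.} By the second bound in (\ref{repl}), the matrices $B$ with $\bar\mu\le\tau/\lambda$ contribute negligibly. Conditionally on $B$, the vector $\zeta-b$ has $L^q$ norm at most $C_q\sqrt{\lambda\tau}$. Thus $|\zeta-b|\le\lambda\sqrt\tau$ outside an event of probability $O(\rho^{\alpha'})$, and the matrices with $|b|>\lambda^2\sqrt\tau$ also contribute negligibly. If $|b|\le\lambda^2\sqrt\tau$, then $\eta\le|b'|\le3\lambda^2\sqrt\tau$ with conditional probability at least $1/2$. Hence
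\begin{equation}\label{pb}
\p\big(\mathcal G,\ |b|\le\lambda^2\sqrt\tau\big)\le C(\lambda^2\sqrt\tau)^\alpha\mathcal Q(r).
\end{equation}

Let now $\bar\mu>\tau/\lambda$, so that $\bar\mu\ge r^2$. By Lemma \ref{l:reg}(iii), the conditional characteristic function of $\zeta$ at the point $\xi/r$ is at most
\[
\exp\Big\{-c\sum_{j\in J}\min\{1,\bar s_j^2|\xi|^2/r^2\}\Big\}\le\exp\Big\{-\frac{c\,\bar\mu}{4r^2}\min\{1,|\xi|^2\}\Big\}
\]
in absolute value. The function $\psi_1$ is even, has integral zero and a finite second moment, and all its derivatives are integrable. So its Fourier transform is integrable and bounded by $C|\xi|^2$. Fourier inversion yields
\[
\bar\mu\,\big|\E(\psi_r(\zeta)\mid B)\big|\le C\bar\mu\,r^{-m}(r^2/\bar\mu)^{1+m/2}\le Cr^2(\lambda/\tau)^{m/2}.
\]
Multiply this by (\ref{pb}). Since $r^2=\tau r^{2\delta}$ and $\tau^{(\alpha-m)/2}\le r^{\alpha-m}$, the product is at most $C\tau r^{2\delta}\lambda^{3m}r^{\alpha-m}\mathcal Q(r)$, which is negligible.
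\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:4}
Let $G=(M^*M)^{-1}$ and $\Theta=1+\Tr G$. Append to $M$ an independent standard Gaussian $l\times n$ matrix $\Gamma$. Let $\Pi_l$ be the projection onto the orthogonal complement of the columns of the enlarged matrix. Its range consists of the vectors $(-(M^*)^{-1}\Gamma^*y,\,y)$ with $y\in\F^l$. So for the first new coordinate vector $e$ and for $z\in\F^n$
\begin{equation}\label{Pi}
|\Pi_le|^2=\big((1+\Gamma G\Gamma^*)^{-1}\big)_{11},\qquad|\Pi_lz|^2=\big|(1+\Gamma G\Gamma^*)^{-1/2}\,\Gamma M^{-1}z\big|^2 .
\end{equation}
The first quantity is at least $(1+(\Gamma G\Gamma^*)_{11})^{-1}$, and by Jensen's inequality its expectation given $M$ is at least $1/\Theta$. For a fixed large $l$, Proposition \ref{p:dist} gives $\|1/\Theta\|_p\le4l/t_l\le4l/t$. This proves (\ref{t2a}).

Assume (\ref{in}). Let $\lambda$ be large, with $\lambda^2c_0\ge1$, and let $k=\lceil64\lambda^4\rceil$. We show that the event
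\[
\mathcal A=\big\{\sigma_1(M)^2\ge200k^4\lambda/t,\quad\Theta\ge t/\lambda\big\}
\]
has probability at most $C_p\lambda^{-p}$ for every $p$. Together with (\ref{t2a}) this implies (\ref{t2b}).

Let $s=\sigma_1(A)$, and let $z$ be a corresponding unit left singular vector of $A$. For $M$ in $\mathcal A$ and $l\in\{k,k^2\}$,
\[
\E\big(|1+\Gamma G\Gamma^*-\Theta|^2\mid M\big)\le2l^2\,\Tr G^2\le\Theta^2/100 .
\]
By Chebyshev's inequality, with conditional probability at least $1/2$ we have, for both values of $l$,
\begin{equation}\label{ev1}
\frac\Theta2\le1+\Gamma G\Gamma^*\le2\Theta,\qquad\frac l2\le\frac{|\Gamma M^{-1}z|^2}{|M^{-1}z|^2}\le2l .
\end{equation}
Write $t_*=t_{k^2}(A)$. The bounds of Proposition \ref{p:dist} do not depend on $l$. So outside an event of probability $C_p\lambda^{-p}$,
\begin{equation}\label{ev2}
|\Pi_{k^2}e|^2\ge\frac{k^2}{\lambda t_*},\qquad|\Pi_kz|^2\ge\frac k{\lambda(s^2+kt)},\qquad|\Pi_{k^2}z|^2\le\frac{\lambda k^2}{s^2+t_*}.
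\end{equation}
It suffices to check that $\mathcal A$, (\ref{ev1}) and (\ref{ev2}) cannot occur together. Suppose they do. The first formula in (\ref{Pi}) gives
\[
t_*\ge k^2\Theta/(2\lambda)\ge32\lambda^2kt .
\]
The second gives $s^2+t_*\le16\lambda^2(s^2+kt)$, and hence $t_*\le32\lambda^2s^2$. Thus $A^*A+t_*\le33\lambda^2(A^*A+t)$, and
\[
\frac{k^2}{t_*}\ge f_A(t)-f_A(t_*)=(t_*-t)\,\Tr\big((A^*A+t)^{-1}(A^*A+t_*)^{-1}\big)\ge\frac{c_0\,t_*}{66\lambda^2t^2}.
\]
With the lower bound on $t_*$ this yields $1\ge15\lambda^2c_0$, a contradiction.

We finally verify the last assertion of the theorem. If $s^2\le t$, the left-hand side of (\ref{in}) is at least $1/4$. If $s^2>t$ and $f_A(0)\ge1$, then
\[
1/t\le f_A(0)-f_A(t)\le2t\,\Tr(A^*A+t)^{-2}.
\]
So (\ref{in}) holds with $c_0=1/4$ in both cases.\qed

\section{Proof of Theorems \ref{t:3} and \ref{t:4}}\label{s:5}
\begin{proof}[Proof of Theorem \ref{t:3}]
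Let $x$ be regular and let $g$ be an independent standard Gaussian vector. A combination $\sqrt{1-s}\,x+\sqrt s\,g$ is, up to an isometry, a projection of $(x,g)$, so it is regular uniformly in $s\in[0,1]$. The upper bound is therefore contained in Theorem \ref{t:1}.

For the lower bound put $\tau=c_1/(2t)$. In distribution,
\[
M=B+\sqrt\tau\,\Gamma,\qquad B=\sqrt{1-\tau}\,(A_\tau+X''),\qquad A_\tau=A/\sqrt{1-\tau},
\]
where $X''$ has independent regular columns and $\Gamma$ is an independent standard Gaussian matrix. We have $(1-\tau)f_A(t)\le f_{A_\tau}(t)\le f_A(t)$. Hence $t/3\le t(A_\tau)\le t$, and $A_\tau$ satisfies (\ref{in}) with $c_0/36$. By (\ref{t2b}) there is a constant $\Lambda$ such that $\sigma_1(B)^2\le\Lambda/t$ with probability at least $1/2$.

Condition on such a $B$, and take a unit vector $v$ with $|Bv|^2\le\Lambda/t$. Let $u$ be a unit normal to $M(v^\perp)$. It can be chosen independent of $\Gamma v$, and
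\[
\sqrt t\,\sigma_1(M)\le\sqrt t\,|u^*M|=\sqrt t\,|u^*Mv|=\big|\sqrt t\,u^*Bv+\sqrt{c_1/2}\;u^*\Gamma v\big| .
\]
Given $u$, the first summand is at most $\sqrt\Lambda$ in absolute value and $u^*\Gamma v$ is standard Gaussian. So the right-hand side is at most $\varepsilon$ with probability at least $c\varepsilon^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
Condition on $A_0$ and put $A=\sqrt n(A_0-z)$. Then $f_A(0)=n^{-1}\Tr Y_0(z)^{-1}$, and the event in question is
\[
\big\{\sigma_1(M)^2\le x/\max\{\sqrt n,\,n\delta\}\big\}.
\]
Suppose that $f_A(0)\le(1-\delta)^{-1}$. Concavity of $y\mapsto y/(1+ty)$ gives
\[
1-1/t=f_A(t)\le(1-\delta+t/n)^{-1},
\]
and for $\delta=1$ this holds for every $A$. Hence $t\le n\delta+n/(t-1)$, and so
\[
t\le n\delta+\sqrt n+1\le3\max\{\sqrt n,\,n\delta\}.
\]
By Theorem \ref{t:1} the conditional probability is at most $Cx^{\beta/2}$. For the remaining $A_0$ we use $t\le2n$, which gives the bound $C(\sqrt n\,x)^{\beta/2}$. These $A_0$ have probability at most $n^{-1/2}$, and the theorem follows.
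\end{proof}

\section{Appendix}
\subsection{Regular vectors}
\begin{lemma}\label{l:reg}
\begin{enumerate}
\item[(i)] Let the coordinates of $x$ be independent, centered and of unit variance, with densities on $\F$ bounded by $K_k'(1+|y|)^{-k}$ for every $k$. Then $x$ is regular, with constants depending only on the $K_k'$.
\item[(ii)] If $x$ is regular and $g$ is an independent standard Gaussian vector, then $(x,g)$ is regular, with constants independent of the dimension of $g$.
\item[(iii)] If $y\in\mathbb R^m$ is a projection of a regular vector, then $|\E e^{i\langle\xi,y\rangle}|\le\exp\{-c\min\{1,|\xi|^2\}\}$, where $c>0$ depends only on $m$ and the $K_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Property (B1) is clear, and (B2) is the standard moment inequality for quadratic forms \cite[Lemma B.26]{BS}. For (B3) let $P$ be a projection of rank $k$.

We first show that $Px$ has a bounded density whenever the coordinates are independent with densities $f_i\le K$. In the real case this is a theorem of Rudelson and Vershynin \cite{RV}. For both fields it follows from the geometric Brascamp--Lieb inequality \cite{BCCT}: if orthogonal projections $P_i$ and numbers $c_i>0$ satisfy $\sum c_iP_i=I$, then
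\[
\int\prod_ig_i(P_iu)^{c_i}\,du\le\prod_i\Big(\int_{\Ran P_i}g_i\Big)^{c_i}\qquad\text{for all }g_i\ge0 .
\]
Indeed, put $w_i=(1-P)e_i$ and $c_i=|w_i|^2$. Then $\sum w_iw_i^*=1-P$ and $\sum(1-c_i)=k$. The density of $Px$ at $y$ is
\[
\int_{\ker P}\prod_if_i(y_i+w_i^*u)\,du\le\prod_iK^{1-c_i}c_i^{-\beta c_i/2}\le(Ke^{\beta/2})^k,
\]
since $c^{-c}\le e^{1-c}$. Factors with $c_i=0$ are simply bounded by $K$.

To obtain the decay, divide the indices into at most $k'=4k+1$ groups $I$, each of which is a singleton or satisfies $\sum_{i\in I}P_{ii}\le1/2$. If $|Px|\ge R\ge1$, then $|PP_Ix|\ge R/k'$ for some group. We claim that for each group the law of $Px$ restricted to this event has density at most $C_qR^{-q}$, for every $q$.

For a singleton $\{i\}$, use $f_i(y)\one(|y|\ge R/k')\le C_qR^{-q}(1+|y|)^{-3}$ and the bound just proved. For any other group, the event depends only on $P_Ix$ and has probability at most $C_qR^{-q}$ by (\ref{Lx}). Moreover $PP_{I^c}P\ge P/2$. So the independent vector $PP_{I^c}x$ is the image of a $k$-dimensional projection of $x$ under a map with singular values at least $2^{-1/2}$, and it has a bounded density. This proves the claim and (B3).

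(ii) For (B2), split the quadratic form into blocks, and bound the mixed term by conditioning on $x$ and using (\ref{Lx}). For (B3), a $k$-dimensional subspace is contained in the orthogonal sum of its projections onto the two factors. The projection of $(x,g)$ onto this sum has a rapidly decaying product density in dimension at most $2k$, and so do its marginals.

(iii) The variable $\langle\xi,y\rangle/|\xi|$ has density at most $C(1+|s|)^{-2}$. Fix a phase $\varphi$ and a small $c'$. The set of $s$ with $\dist(|\xi|s-\varphi,2\pi\mathbb Z)\le c'\min\{1,|\xi|\}$ meets every unit interval in measure $O(c')$. Its probability is thus at most $1/2$. Hence $\E\cos(\langle\xi,y\rangle-\varphi)\le1-c\min\{1,|\xi|^2\}$ for every $\varphi$.
\end{proof}

\subsection{A perturbation lemma}
In the next lemma the operator norm of $\mathcal W$ need not be small, so we use a martingale in place of the Neumann series.

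\begin{lemma}\label{l:pert}
Let $x_1,\dots,x_l$ be independent centered vectors satisfying (\ref{Lx}). Let $k_1,\dots,k_l$ be deterministic row vectors with $\sum|k_j|^2\le\kappa^2$, and put $\mathcal W=\sum x_jk_j$. For every $q\ge2$ there are $c,C>0$ with the following property. If $\lambda\ge1$, $\lambda\kappa\le c$ and $L$ is a deterministic matrix, then with probability at least $1-C\lambda^{-q}$ the inverse $R=(1+\mathcal W)^{-1}$ exists and
\[
|L(R-1)|\le\lambda^2\kappa|L|,\qquad|L(R-1+\mathcal W)|\le\lambda^3\kappa^2|L| .
\]
\end{lemma}

\begin{proof}
We use the Burkholder--Rosenthal inequality in Hilbert space \cite{Pi} in the following form. Let $D_i$ be adapted, with conditional $L^q$ norms bounded by predictable variables $b_i$. If the $D_i$ are martingale differences, the maximum of the norms of their partial sums has $L^q$ norm at most $C_q\|(\sum b_i^2)^{1/2}\|_q$. By centering, in general it has $L^q$ norm at most $C_q\|\sum b_i\|_q$.

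Put $R_0=1$, and recursively
\[
\ell_i=k_iR_{i-1},\qquad\zeta_i=\ell_ix_i,\qquad R_i=R_{i-1}-\frac{R_{i-1}x_i\ell_i}{1+\zeta_i}.
\]
We stop at the first $i$ with $\sum_{j\le i}|\ell_j|^2>\lambda^2\kappa^2$ or $|\zeta_i|>1/2$, and from this step on we set $R_i=R_{i-1}$. If the process is never stopped, then $R_l=R$ by the Sherman--Morrison formula. In all cases
\begin{equation}\label{inc}
R_i-R_{i-1}=-\iota_iR_{i-1}x_i\ell_i-\iota_i\vartheta_iR_{i-1}x_i\ell_i,\qquad|\vartheta_i|\le2|\zeta_i|,
\end{equation}
where $\iota_i\in\{0,1\}$ is predictable and $\sum\iota_i|\ell_i|^2\le\lambda^2\kappa^2$.

Multiply (\ref{inc}) by $L$. The first term is a martingale difference with $b_i=C\iota_i|LR_{i-1}||\ell_i|$, and for the second we can take $b_i=C\iota_i|LR_{i-1}||\ell_i|^2$. Therefore the finite number $\Lambda=\|\max_i|L(R_i-1)|\|_{2q}$ satisfies $\Lambda\le C\lambda\kappa(|L|+\Lambda)$. For small $c$ this gives
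\begin{equation}\label{first}
\big\|\max_i|L(R_i-1)|\big\|_{2q}\le C\lambda\kappa|L|\le|L| .
\end{equation}
With $L=k_j$ we obtain $\||\ell_j-k_j|\|_{2q}\le C\lambda\kappa|k_j|\le|k_j|$. Hence $\|\sum|\ell_j|^2\|_q\le4\kappa^2$ and $\sum\E|\zeta_j|^q\le C\kappa^q$. So the process is stopped with probability at most $C\lambda^{-q}$, and the first bound of the lemma follows from (\ref{first}) and Markov's inequality.

If the process is not stopped, then
\[
L(R-1+\mathcal W)=-\sum_i\big(LR_{i-1}x_i\ell_i-Lx_ik_i\big)-\sum_i\iota_i\vartheta_iLR_{i-1}x_i\ell_i .
\]
The first sum is a martingale with $b_i=C(|L(R_{i-1}-1)||\ell_i|+|L||\ell_i-k_i|)$, and $\|b_i\|_q\le C\lambda\kappa|L||k_i|$. The second sum was estimated above. Both have $L^q$ norm at most $C\lambda^2\kappa^2|L|$, and Markov's inequality gives the second bound.
\end{proof}

\end{document}
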